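\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theo]{Setup}
\newtheorem{con}[theo]{Construction}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\pl}{\partial}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ee}{\mathrm{e}}
\def\qed{\hfill $\Box$}

\title{Counting designs by sampling generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Keevash's theorems on triangle
decompositions of quasirandom graphs and on the number of combinatorial designs,
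including Wilson's conjecture on Steiner Triple Systems. The existence of designs
is proved along the way. The main new step is a sampling argument that finds a sparse
set of cliques generating every divisible subgraph of a sparse random hypergraph.
\end{abstract}
\maketitle

\section{Introduction}

How many Steiner Triple Systems are there on $n$ points?
(Such a system splits the edges of $K_n$ into triangles.)
Kirkman showed that there is at least one when $n$ is $1$ or $3$ mod $6$,
and Wilson \cite{W2} conjectured that the number is then $(n/\ee^2+o(n))^{n^2/6}$.
Linial and Luria \cite{LL} proved the upper bound. Keevash \cite{K2} proved the lower
bound and extended the formula to designs with any fixed parameters.
The difficulty lies in completing an approximate design. For triangles, Keevash
did this by an algebraic proof of a decomposition theorem for quasirandom graphs,
and for general designs he applied his solution \cite{K1} of the Existence Conjecture.

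The purpose of this paper is to prove all of these results by one short argument,
quoting only two standard concentration inequalities.
There are by now several other ways to complete designs: iterative absorption
\cite{GKLO} (see \cite{BGKLMO} for triangles in graphs of constant density),
the refined absorption of Delcourt and Postle \cite{DP}, and Keevash's short proof
\cite{K3}, which is written for Steiner systems. The last two are closest to ours,
and we adopt their outline of reserve, absorber, boost, nibble and cover.
Most of their work goes into the absorber. In \cite{DP} it is built by induction on
the uniformity and repeated refinement. In \cite{K3} one builds an integral absorber
that uses each edge at most twice, and then applies a round of splitting and two
rounds of elimination.

Our simplification is Lemma \ref{generate}, which obtains an integral absorber
by random sampling and a halving argument. Each edge is automatically used only
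polylogarithmically many times, so we can afford a private gadget for every way
in which a clique might be needed. There is then nothing to refine, split or eliminate.
The lemma draws on two earlier ideas: bounding the number of generators by the length
of a chain of subgroups, from Keevash, Sah and Sawhney \cite{KSS} and \cite{K3},
and the sampling estimate of Karger, Klein and Tarjan \cite{KKT}.
The gadget and its use follow Delcourt, Kelly and Postle \cite{DKP}, as presented
in \cite{P}. The remaining steps are versions of known arguments,
which we credit and prove as they arise.

In the next section we state the results and reduce them to a single setup.
Sections \ref{sec:int} and \ref{sec:comp} construct the absorber,
Section \ref{sec:nib} finds approximate designs, and Section \ref{sec:count}
does the counting. We end with some remarks.

\section{Clique decompositions}

We begin with triangles. A graph is \emph{tridivisible} if its degrees are even and
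its number of edges is a multiple of three. As in \cite{K2}, an $n$-vertex graph $G$
of density $d(G)=|G|/\binom n2$ is \emph{$c$-typical} if all degrees are
$(1\pm c)d(G)n$ and all codegrees are $(1\pm c)d(G)^2n$.
Here $|G|$ counts edges, and $x=y\pm z$ means $|x-y|\le z$.

\begin{theo}\label{tri}
There are $c_0>0$ and $n_0$ such that every $c$-typical tridivisible graph $G$ on
$n\ge n_0$ vertices with $d(G)>n^{-10^{-6}}$ and $c<c_0d(G)^{180}$
has a triangle decomposition.
\end{theo}

This contains \cite[Theorem 2.1]{K2}, which has $10^{-7}$ and $10^6$
in place of $10^{-6}$ and $180$.

\subsection{Steiner Triple Systems and designs}

Fix integers $q>r\ge1$ and $\lambda\ge1$, and put $k=\binom qr$.
An \emph{$(n,q,r,\lambda)$-design} is a set of $q$-subsets of an $n$-set
that covers each $r$-subset exactly $\lambda$ times.
The next result is \cite[Theorem 6.1]{K2}.
The case $(q,r,\lambda)=(3,2,1)$ is Wilson's conjecture.

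\begin{theo}\label{count}
If $n$ is large and $\binom{q-i}{r-i}$ divides $\lambda\binom{n-i}{r-i}$ for
$0\le i<r$, then the number of $(n,q,r,\lambda)$-designs is
\[ \lambda!^{-\binom nr}\Big((1+o(1))(\lambda/\ee)^{k-1}\tbinom{n-r}{q-r}
\Big)^{\lambda\binom nr/k}.\]
\end{theo}

Throughout, $n$ is large and implicit constants depend only on $q,r,\lambda$.
The notation $\tO(\cdot)$ hides a constant power of $\log n$, and \emph{whp} means
with probability $1-n^{-\omega(1)}$. Let $K$ be the complete $r$-graph on an $n$-set $V$.
We identify $r$-graphs with their edge sets, and subgraphs of $K$ with their
indicator vectors in $\mb{Z}^K$. A \emph{clique} is a copy of the complete $r$-graph $K^r_q$.
For a weighting $\Phi$ of the cliques of $K$ we write $\pl\Phi=\sum_Q\Phi_QQ$,
and we treat sets of cliques as $0/1$ weightings.
A \emph{design in $G$} is a set $\mc{D}$ of cliques with $\pl\mc{D}=\lambda G$.
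A \emph{decomposition} of $G$ is a partition of $G$ into cliques.

For $J\in\mb{R}^K$ and $I\sub V$ let $\deg_J(I)=\sum_{e\supseteq I}J_e$.
We call $J\in\mb{Z}^K$ \emph{divisible} if $\binom{q-|I|}{r-|I|}$ divides $\deg_J(I)$
whenever $|I|\le r$. Every integer combination of cliques is divisible.
We call $J\ge0$ \emph{$\xi$-bounded} if $\deg_J(f)\le\xi n$ for every $(r-1)$-set $f$.
This implies $\deg_J(I)\le\xi n^{r-|I|}$ whenever $|I|<r$.

\subsection{Rich hypergraphs}

We will deduce both theorems from a result on $r$-graphs that contain many copies
of three fixed configurations.

A \emph{pattern} is a pair $(H,F)$ of $r$-graphs with $V(F)\sub V(H)$ such that,
for each $h\in H$, the set $h\cap V(F)$ is a proper subset of an edge of $F$.
The vertices of $F$ are \emph{roots}, and $v$ denotes the number of non-roots.
A \emph{placement} is an injection $\phi:V(F)\to V$. An \emph{extension} of $\phi$ is an
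injection $\psi:V(H)\to V$ that agrees with $\phi$; it is \emph{in $G$} if $\psi(H)\sub G$.
As each edge of $H$ contains a non-root,
\begin{equation}\label{block}
\text{at most $|H|\xi n^v$ extensions of $\phi$ use an edge of a given $\xi$-bounded $r$-graph.}
\end{equation}

In our first two patterns $F$ is a single edge $e$. The \emph{petal pattern} has
$H=K^r_q\sm\{e\}$, and the \emph{decoder pattern} has $H=K^r_{q+r}\sm\{e\}$.
A \emph{petal on $e$} is an $r$-graph $P\sm\{e\}$, where $P$ is a clique containing $e$.
A \emph{flower on a clique $Q$} is a union of petals, one on each edge of $Q$, whose sets of
added vertices are disjoint from each other and from $V(Q)$.
Its vertex set includes $V(Q)$. For example, a flower on a triangle is a hexagon.

Petals and flowers are the anti-edges and anti-cliques of \cite{P}.
Our third pattern is the absorber for a flower described there,
built from a variant of the Vandermonde exchange in \cite{K3}.

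\begin{lemma}\label{gadget}
There is a pattern $(W,F)$ such that $F$ is a flower and both $W$ and $W\cup F$ have
decompositions. For $(q,r)=(3,2)$ we can take $|W|=90$, with each non-root adjacent
to at most two roots.
\end{lemma}

\nib{Proof.}
Take distinct elements $y_1,\dots,y_q$ of a finite field $\mb{F}$, and let $\Upsilon$
be the complete $q$-partite $r$-graph with parts $\{y_j\}\times\mb{F}$.
A polynomial $f$ defines a clique on the vertices $(y_j,f(y_j))$.
By interpolation, the polynomials of degree less than $r$ give a decomposition of
$\Upsilon$, and so do the monic polynomials of degree $r$.
Two cliques of different kinds share at most $r$ vertices.
So any clique $Q$ can be extended, using new vertices, to a copy $\Upsilon(Q)$ of $\Upsilon$
with two properties: $\Upsilon(Q)\sm Q$ has a decomposition, and $\Upsilon(Q)$ has a
decomposition in which the clique containing each $e\in Q$ meets $V(Q)$ only in $e$.

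Start with one clique $Q$, form $\Upsilon(Q)$, and let $Q_e$ be the clique containing $e\in Q$
in the latter decomposition. For each $e\in Q$ form $\Upsilon(Q_e)$, and let $P_e$ be
the corresponding clique of $\Upsilon(Q_e)$ containing $e$.
Then $F=\bigcup_e(P_e\sm\{e\})$ is a flower on $Q$. Put
\[ W=\Big(\Upsilon(Q)\sm\bigcup_eQ_e\Big)\cup\bigcup_e\big(\Upsilon(Q_e)\sm P_e\big),
\ \text{ so that }\
W\cup F=\big(\Upsilon(Q)\sm Q\big)\cup\bigcup_e\big(\Upsilon(Q_e)\sm Q_e\big).\]
Both unions are edge-disjoint, and every term has a decomposition.
The roots in $\Upsilon(Q)$ are the vertices of $Q$, and those in $\Upsilon(Q_e)$ are the
vertices of $P_e$. Thus the roots in any edge of $W$ form a set of at most $r-1$ vertices
of some $P_e$. Such a set lies in an edge of $P_e\sm\{e\}$, so $(W,F)$ is a pattern.

For triangles take $\mb{F}=\mb{F}_3$, so that $|W|=18+3\cdot24$.
A non-root lying in just one copy of $\Upsilon$ is adjacent to two roots.
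Any other non-root is the third vertex of some $Q_e$, and the only roots adjacent to it
are the ends of $e$. \qed

\medskip

Fix such a pattern $(W,F)$. We call $G\sub K$ \emph{$\beta$-rich} if, for each of our three
patterns, every placement has at least $\beta n^v$ extensions in $G$.

\begin{theo}\label{main}
Let $a=(20k)^{-2}$. There is $c_1>0$ such that the following holds for large $n$.
Suppose $G\sub K$ is $\beta$-rich with $\beta\ge n^{-a}$, that $\lambda G$ is divisible,
and that each edge of $G$ lies in $(1\pm\eta)D$ cliques of $G$, where $\eta\le c_1\beta$.
Then there is a design in $G$, and the number of designs in $G$ is
\[ \lambda!^{-|G|}\Big((1+O(\eta/\beta)+o(1))(\lambda/\ee)^{k-1}D\Big)^{\lambda|G|/k}.\]
\end{theo}

Theorem \ref{count} is the case $G=K$, $\beta=1/2$, $\eta=0$, $D=\binom{n-r}{q-r}$.
For Theorem \ref{tri} we need only the usual counting argument for quasirandom graphs.

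\medskip

\nib{Proof of Theorem \ref{tri}.}
Write $d=d(G)$, and let $G(x,y)$ be the adjacency indicator.
The sum $\sum_y(G(x,y)-d)(G(x',y)-d)$ is $\pm3cn$ if $x\ne x'$, and at most $n$ if $x=x'$.
By Cauchy--Schwarz, for all $f,g:V\to[0,1]$ we have
\begin{equation}\label{cut}
\Big|\sum_{x,y}f(x)g(y)(G(x,y)-d)\Big|\le\varepsilon n^2,
\quad\text{where }\varepsilon=(3c+1/n)^{1/2}.
\end{equation}
Fix one of the three patterns and a placement. There are at most $90$ edges,
and each non-root is adjacent to $j\le2$ roots, so has at least $(1-c)d^jn$ possible
images respecting these adjacencies. Over all such choices of images, sum the product of
the indicators for the edges between non-roots. By \eqref{cut}, replacing these indicators
by $d$ one at a time changes the sum by at most $\varepsilon n^v$ each time.
After discarding non-injective maps, we find at least
\[ \big((1-c)^vd^{90}-90\varepsilon-O(1/n)\big)n^v\ge d^{90}n^v/2 \]
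extensions in $G$, if $c_0$ is small. So Theorem \ref{main} applies with
$(q,r,\lambda)=(3,2,1)$, $\beta=d^{90}/2\ge n^{-1/3600}$, $\eta=c$ and $D=d^2n$. \qed

\subsection{Strategy}

From now on $G$ is as in Theorem \ref{main}. By richness for the petal pattern,
every $(r-1)$-set has degree at least $\beta n$ in $G$, and
$\Omega(\beta n^{q-r})\le D\le2n^{q-r}$. We put
\[ \theta=n^{-4a}\quad\text{and}\quad\zeta=n^{-a/2},\qquad\text{so that}\quad
\theta\le n^{-a}\beta^3\quad\text{and}\quad\theta^{2k}=n^{-1/(50k)}.\]
Our aim is the following.

\begin{setup}\label{strategy}
We have edge-disjoint $R,A\sub G$ with union $B$, and sets $\mc{Q}$ and $\mc{N}$
of cliques of $K$, with these properties.
\begin{description}
\item[Reserve] $R$ is $2\theta$-bounded, and every placement of the petal pattern has
at least $\beta\theta^{k-1}n^{q-r}/2$ extensions in $R$.
\item[Span] For some integer $\ell=\tO(1)$, the $r$-graph $\bigcup\mc{Q}$ is
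$\ell\theta$-bounded and contains $R$, each edge is in at most $\ell$ cliques of $\mc{Q}$,
and each divisible $L\sub R$ equals $\pl\Phi$ for some $\Phi\in\mb{Z}^{\mc{Q}}$
with all $|\Phi_Q|\le\ell$.
\item[Completion] $B$ is $\zeta\beta$-bounded, and $A\cup L$ has a decomposition
for each divisible $L\sub R$.
\item[Nibble] Each clique of $\mc{N}$ has at most one edge in $B$, and the `leave'
$\Lambda=\lambda G-B-\pl\mc{N}$ is non-negative and $O(\theta^{2k})$-bounded.
\end{description}
\end{setup}

Given this setup, we will cover the leave using edges of $R$, and absorb the rest of $R$
into $A$. The cliques of $\mc{Q}$ serve only as a plan for building $A$, and need not
lie in $G$. This is why we need so little information about $G$.

\subsection{Reserve}

We write $\mb{E}'$ for expectation conditional on the past.
Freedman's inequality \cite{F} states that if $Z_1,Z_2,\dots$ are martingale differences
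with $|Z_i|\le C$ and $\sum_i\mb{E}'Z_i^2\le\sigma^2$ always, then
\begin{equation}\label{freedman}
\mb{P}\Big(\max_j\Big|\sum_{i\le j}Z_i\Big|\ge x\Big)
\le2\exp\Big(-\frac{x^2}{2(\sigma^2+Cx)}\Big).
\end{equation}
In particular, if $0\le X_i=O(1)$ and $\sum_i\mb{E}'X_i\le\mu$ always, then whp
$\sum_iX_i=\sum_i\mb{E}'X_i\pm(\sqrt\mu\log n+\log^2n)$.
We refer to this as the Chernoff bound.
McDiarmid's inequality \cite{McD} states that if $X$ is a function of independent variables,
the $i$th of which affects $X$ by at most $b_i$, then
$\mb{P}(|X-\mb{E}X|\ge x)\le2\exp(-2x^2/\sum b_i^2)$.

Let $\Gamma\sub K$ be \emph{$\theta$-random}, i.e.\ include each edge independently with
probability $\theta$. Fix $e\in K$ and a list of subgraphs of petals on $e$, with $O(1)$
entries from each petal. Let $X$ count the entries contained in $\Gamma$.
For $j\ge1$ there are $O(n^j)$ edges with $j$ vertices outside $e$, and each affects $X$
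by $O(n^{q-r-j})$. So by McDiarmid's inequality
\begin{equation}\label{petals}
\text{whp }\ X=\mb{E}X\pm n^{q-r-1/3}.
\end{equation}
By the Chernoff bound, whp $\Gamma$ is $2\theta$-bounded.
As $G$ is $\beta$-rich and $n^{-1/3}=o(\beta\theta^{k-1})$, we deduce that whp
$R=\Gamma\cap G$ satisfies \textbf{Reserve}.

\subsection{Cover}

One random greedy lemma, of the kind used in \cite{K1,K3}, provides all of our embeddings.

\begin{lemma}\label{embed}
Let $(H,F)$ be one of our patterns and $n^{-1/2}\le\xi\le\gamma^2/\log n$.
Suppose $\phi_1,\dots,\phi_m$ are placements and $B_0\sub K$, where $\sum_i\phi_i(F)$
and $B_0$ are $\xi$-bounded. Suppose that for each $i$ at least $\gamma n^v$ extensions
of $\phi_i$ are `allowed', by a rule that may depend on the extensions chosen earlier.
Then we can choose allowed extensions $\psi_i$ so that the $\psi_i(H)$ are edge-disjoint
from each other and from $B_0$, and their union is $O(\xi/\gamma)$-bounded.
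\end{lemma}

\nib{Proof.}
Choose each $\psi_i$ uniformly from the allowed extensions that avoid $B_0$ and
the union $U$ of the earlier images. Stop if $U$ ceases to be $C\xi/\gamma$-bounded,
where $C$ is a large constant. Until then, by \eqref{block}, there are at least
$\gamma n^v/2$ choices at each step.

Fix an $(r-1)$-set $f$. If $f$ lies in an edge of $\psi_i(H)$, then
$f'=f\cap\phi_i(V(F))$ lies in an edge of $\phi_i(F)$.
For a given $f'\sub f$ this is possible for at most $\xi n^{r-|f'|}$ values of $i$.
For each of these, the conditional probability that every vertex of $f\sm f'$ is the image
of a non-root is $O(\gamma^{-1}n^{-(r-1-|f'|)})$.
So the conditional expectations of the increments of $\deg_U(f)$ sum to $O(\xi n/\gamma)$,
with a constant independent of $C$. By the Chernoff bound and a union bound over $f$,
whp we never stop. \qed

\begin{lemma}\label{cover}
In Setup \ref{strategy}, $\mc{N}$ is contained in a design in $G$.
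\end{lemma}

\nib{Proof.}
Apply Lemma \ref{embed} to the petal pattern, placed on each edge of $\Lambda$ according
to its multiplicity, with $B_0$ the support of $\Lambda$.
Allow those extensions in $R$ that do not form a clique of $\mc{N}$ with the root edge.
Each edge is in at most $\lambda$ cliques of $\mc{N}$, so we can take
$\gamma=\beta\theta^{k-1}/3$ and $\xi=O(\theta^{2k})$.
We obtain a set $\mc{C}$ of cliques, which are distinct because each has just one edge in $B_0$
and their petals are edge-disjoint.

Let $L\sub R$ consist of the edges not used by these petals. Then
$\lambda G=\pl\mc{N}+\pl\mc{C}+A+L$. By \textbf{Completion} for the empty subgraph,
$A$ is divisible. Hence $L$ is divisible, and $A\cup L$ has a decomposition.
This decomposition uses no clique of $\mc{N}$ or $\mc{C}$, as each of those has an edge
outside $A\cup L$. The three sets of cliques together form a design. \qed

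\section{Integral relaxations}\label{sec:int}

Our goal here is \textbf{Span}. We first recall the theorem of Graver and Jurkat \cite{GJ}
and Wilson \cite{W1} on integral designs, with its short proof.
Let $N=\prod_{i<r}\binom{q-i}{r-i}$.

\begin{lemma}\label{integral}
(i) If $Z\sub V$ has size $q+r$ and $e\sub Z$ is an edge, then $\{e\}=\pl\Psi^{e,Z}$ for a
weighting $\Psi^{e,Z}$ of the cliques within $Z$ by multiples of $1/N$ in $[-2^r,2^r]$.

(ii) If $n\ge q+r$, then every divisible $J\in\mb{Z}^K$ is an integer combination of cliques.
\end{lemma}

\nib{Proof.}
Suppose $\Phi$ is a real weighting of the cliques within $Z$, and $J=\pl\Phi$.
If $|I|\le r$, the cliques containing $I$ have total weight
$\deg_J(I)/\binom{q-|I|}{r-|I|}$. Each $Q$ is the only clique within $Z$ that avoids
the $r$-set $Z\sm V(Q)$, so by inclusion-exclusion
\[ \Phi_Q=\sum_{I\sub Z\sm V(Q)}(-1)^{|I|}\deg_J(I)\Big/\tbinom{q-|I|}{r-|I|}.\]
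Thus $\pl$ is injective on these weightings. As $Z$ has equally many $q$-subsets and
$r$-subsets, the formula solves $\pl\Phi=J$ for every $J$ supported within $Z$.
This proves (i), and also (ii) when $n=q+r$.

We finish (ii) by induction on $n$, for all $q>r\ge0$, the case $r=0$ being trivial.
Let $n>q+r$ and $x\in V$. The vector $f\mapsto J_{f\cup\{x\}}$ on $(r-1)$-subsets of
$V\sm\{x\}$ is divisible for the parameters $(q-1,r-1)$, so is an integer combination of
copies of $K^{r-1}_{q-1}$. Add $x$ to each copy and subtract the resulting combination
from $J$. What remains is a divisible vector on $V\sm\{x\}$, to which induction applies. \qed

\medskip

By (ii), a divisible $L\sub R$ is generated by cliques, but we want a sparse set of cliques
that works for all $L$. By (i), it will be enough to work modulo $N$.
The idea is to use petals to move every edge into a sparse $r$-graph.
All cliques then become elements of a small group, so a small random sample generates
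most of them. Repeating this with fresh randomness deals with the rest.

Call an $r$-graph in $K$ \emph{good} if it is $2\theta$-bounded and, for each $g\in K$,
the following two counts are within a factor of two of their means in a $\theta$-random
$r$-graph: the number of petals on $g$ that it contains, and the number of pairs $(P,e)$
such that $P$ is a clique with distinct edges $g,e$ and it contains $P\sm\{g,e\}$.
These means are $\Theta(\theta^{k-1}n^{q-r})$ and $\Theta(\theta^{k-2}n^{q-r})$.
By \eqref{petals}, a $\theta$-random $r$-graph is whp good.

\begin{con}\label{sample}
Let $\Gamma_0=\Gamma$ and $t=\lceil\log^2n\rceil$. Let $s=C\theta n^{r-q}$, where $C$ is
a large constant. Independently for each $i\in\{1,\dots,t\}$, choose
\begin{itemize}
\item a $\theta$-random $\Gamma_i\sub K$, conditioned to be good;
\item for each $e\in K$ independently, a uniformly random clique $P_i(e)$ that contains $e$
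and has all other edges in $\Gamma_i$;
\item a set $\mc{S}_i$ containing each clique of $K$ independently with probability $s$.
\end{itemize}
Let $\mc{Q}_0$ consist, for all $i$, of the cliques in $\mc{S}_i$ and the cliques $P_i(e)$
with $e\in\Gamma_{i-1}\cup\bigcup\mc{S}_i$.
\end{con}

For a set $\mc{U}$ of cliques, write $\bangle{\mc{U}}$ for the subgroup of $\mb{Z}_N^K$
that they generate.

\begin{lemma}\label{generate}
whp $\bigcup\mc{Q}_0$ is $\tO(\theta)$-bounded and contains $\Gamma$, each edge is in
$\tO(1)$ cliques of $\mc{Q}_0$, and each divisible $L\sub\Gamma$ lies in $\bangle{\mc{Q}_0}$.
\end{lemma}

\nib{Proof.}
Clearly $\bigcup\mc{Q}_0$ contains $\Gamma$, and is contained in the union of
$\Gamma_0,\dots,\Gamma_t$ and the $\bigcup\mc{S}_i$.
By the Chernoff bound, whp each of these is $O(\theta)$-bounded.

Fix $g\in K$ and $i$. As $\Gamma_i$ is good, the expected number of $e$ with $g\in P_i(e)$
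is $O(1/\theta)$, so whp there are $O(1/\theta)$ such $e$. Condition on such a choice of $P_i$.
Then the expected number of these $e$ in $\Gamma_{i-1}$ is $O(1)$, as is the expected number
of cliques of $\mc{S}_i$ containing one of them (which includes those containing $g$).
By the Chernoff bound, whp both numbers are $O(\log^2n)$. Here conditioning $\Gamma_{i-1}$
to be good at most doubles the failure probability.
So whp each edge is in $\tO(1)$ cliques of $\mc{Q}_0$.

It remains to prove generation. Define a homomorphism
$\rho_i:\mb{Z}_N^K\to\mb{Z}_N^{\Gamma_i}$ by
\[ \rho_i(J)=J-\sum_eJ_eP_i(e).\]
Call a clique $Q$ \emph{missed in round $i$} if $\rho_i(Q)\notin\rho_i(\bangle{\mc{S}_i})$.
We claim that each clique is missed with probability at most $1/(2k+2)$.

To see this, fix $\Gamma_i$ and $P_i$, and reveal $\mc{S}_i$ one clique at a time.
Call a clique \emph{new} if, when we reach it, its image under $\rho_i$ is outside the subgroup
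generated by the images of the cliques sampled so far. A new clique is sampled with
probability $s$, and then this subgroup at least doubles in size.
That can happen at most $|\Gamma_i|\log_2N\le2\theta n^r\log_2N$ times.
So the expected number of new cliques is at most $2C^{-1}n^q\log_2N\le\binom nq/(2k+2)$.
Every missed clique is new. Finally, the distribution of $(\Gamma_i,P_i,\mc{S}_i)$ is invariant
under permutations of $V$, so all cliques are equally likely to be missed. The claim follows.

Let $\mc{U}_0$ be the set of all cliques of $K$. For $i\ge1$, let $\mc{U}_i$ consist of each
$Q\in\mc{U}_{i-1}$ that is missed in round $i$, together with the $k$ cliques $P_i(e)$, $e\in Q$.
Round $i$ is independent of $\mc{U}_{i-1}$, so by the claim
$\mb{E}|\mc{U}_i|\le\mb{E}|\mc{U}_{i-1}|/2$.
Thus $\mb{E}|\mc{U}_t|\le2^{-t}n^q$, and whp $\mc{U}_t=\es$.

Now suppose $J=\sum_{Q\in\mc{U}_{i-1}}\Phi_QQ\in\mb{Z}_N^K$ is supported in $\Gamma_{i-1}$.
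By definition of $\mc{Q}_0$, we have $J-\rho_i(J)\in\bangle{\mc{Q}_0}$, and also
$\rho_i(Q)\in\bangle{\mc{Q}_0}$ for every $Q$ that is not missed in round $i$.
So $J$ is congruent modulo $\bangle{\mc{Q}_0}$ to
\[ J'=\sum_{Q\in\mc{U}_{i-1}\text{ missed}}\Phi_Q\,\rho_i(Q),\]
which lies in $\bangle{\mc{U}_i}$ and is supported in $\Gamma_i$.
Any divisible $L\sub\Gamma_0$ lies in $\bangle{\mc{U}_0}$ by Lemma \ref{integral}(ii).
Applying the above step $t$ times, $L$ is congruent modulo $\bangle{\mc{Q}_0}$
to an element of $\bangle{\mc{U}_t}=\{0\}$. \qed

\medskip

Fix an outcome in which \textbf{Reserve} and the conclusions of Lemma \ref{generate} hold.
We return to the integers using local decoders, as in \cite{K3}.

\medskip

\nib{Proof of Span.}
Apply Lemma \ref{embed} to the decoder pattern, placed on each edge of $B_0=\bigcup\mc{Q}_0$,
with all extensions allowed, $\gamma=1/2$ and $\xi=\tO(\theta)$.
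This gives $(q+r)$-sets $Z_e\supseteq e$ for $e\in B_0$, on which the complete $r$-graphs
are edge-disjoint and have $\tO(\theta)$-bounded union.
Let $\mc{Q}$ consist of $\mc{Q}_0$ and all cliques within the sets $Z_e$.
Each edge is in $\tO(1)$ cliques of $\mc{Q}$.

Given a divisible $L\sub R$, write $L=\pl\Phi_0+NJ$ with $J\in\mb{Z}^K$ and
$\Phi_0\in\{0,\dots,N-1\}^{\mc{Q}_0}$. Then $J$ is supported in $B_0$ and has entries $\tO(1)$.
So $\Phi=\Phi_0+\sum_eJ_eN\Psi^{e,Z_e}$ lies in $\mb{Z}^{\mc{Q}}$, has entries $\tO(1)$,
and satisfies $\pl\Phi=L$. \qed

\section{Completion}\label{sec:comp}

By \textbf{Span}, for each divisible $L\sub R$ the multigraph $\ell\pl\mc{Q}-L$ is a
non-negative integer combination of cliques of $\mc{Q}$. To realise this inside $G$, we represent
each edge of $\ell\pl\mc{Q}$ by its own petal, so that cliques are represented by flowers.

\medskip

\nib{Proof of Completion.}
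First we choose $(\ell\pl\mc{Q})_e\le\ell^2$ petals on each $e\in K$, by Lemma \ref{embed}
with $B_0=R$ and $\xi=\tO(\theta)$. We allow a petal on $e$ if it lies in $G$ and, for each
$Q\in\mc{Q}$ containing $e$, its added vertices avoid $V(Q)$ and all earlier petals on edges of $Q$.
This forbids only $\tO(1)$ vertices, so we can take $\gamma=\beta/2$.
The chosen petals are edge-disjoint, and their union $A_1\sub G\sm R$ is
$\tO(\theta/\beta)$-bounded.

For any $Q\in\mc{Q}$, taking one chosen petal on each edge of $Q$ gives a flower.
List all flowers that arise in this way. Each petal occurs in at most
$\ell\cdot\ell^{2(k-1)}=\tO(1)$ of them, so their sum is $\tO(\theta/\beta)$-bounded.
Apply Lemma \ref{embed} to the pattern $(W,F)$, placed on each listed flower, allowing all
extensions in $G$, with $B_0=R\cup A_1$, $\gamma=\beta$ and $\xi=\tO(\theta/\beta)$.
This gives each listed flower its own copy of $W$. Let $A$ be the union of $A_1$ and these copies.
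Then $B=A\cup R$ is $\tO(\theta/\beta^2)$-bounded, and so $\zeta\beta$-bounded.

Now let $L\sub R$ be divisible, and write $L=\pl\Phi$ as in \textbf{Span}.
Combine each edge of $L$ with one of its petals to form a clique.
The number of petals remaining on any $e\in K$ is
\[ (\ell\pl\mc{Q})_e-L_e=\sum_{Q\in\mc{Q}:\,e\in Q}(\ell-\Phi_Q).\]
So we can partition the remaining petals into listed flowers, with $\ell-\Phi_Q\ge0$ flowers on
each $Q$. By Lemma \ref{gadget}, we can decompose each of these flowers together with its copy
of $W$, and each other copy of $W$ by itself. This decomposes $A\cup L$. \qed

\section{Random clique removal}\label{sec:nib}

It remains to prove \textbf{Nibble}, which we do in a form that also lets us count.
Write $\mu_e=(\lambda G-B)_e$, so that $\mu_e\in\{\lambda-1,\lambda\}$ for $e\in G$.

\subsection{Boosting}

We first correct the irregularities in $\lambda G-B$ by the boosting method of \cite{GKLO}.
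Let $w_0(Q)=\prod_{e\in Q}(\mu_e/\lambda)$ if $Q$ is a clique of $G$ with at most one edge in $B$,
and $w_0(Q)=0$ for all other cliques.

\begin{lemma}\label{boost}
There is a weighting $w$ with $\pl w=(D/\lambda)(\lambda G-B)$ and $|w-w_0|\le\kappa w_0$,
where $\kappa=O(\eta/\beta+\zeta)$.
\end{lemma}

\nib{Proof.}
Let $x_e=D\mu_e/\lambda-(\pl w_0)_e$. If $\mu_e=0$ then $x_e=0$. Suppose $\mu_e>0$.
By \eqref{block}, only $O(\zeta\beta n^{q-r})$ cliques on $e$ have another edge in $B$.
All other cliques of $G$ on $e$ have weight $\mu_e/\lambda$, so
$x_e=O((\eta+\zeta\beta)n^{q-r})$.
By richness and \eqref{block}, there are $\Omega(\beta n^q)$ sets $Z\supseteq e$ of size $q+r$
whose edges other than $e$ all lie in $G\sm B$.
Let $\Psi^e$ be the average of $\Psi^{e,Z}$ over these $Z$, and put $w=w_0+\sum_ex_e\Psi^e$.

Then $\pl w$ is as required. Any clique is affected by $O(n^r)$ pairs $(e,Z)$, each of which changes
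its weight by $O((\eta/\beta+\zeta)n^{-r})$. Every affected clique has $w_0(Q)\ge1/2$,
so the bound follows. \qed

\medskip

We take $c_1$ small enough that $\kappa\le1$. A \emph{labelled edge} is a pair $(e,j)$ with
$e\in G$ and $1\le j\le\lambda$. A \emph{labelled clique} is a $k$-set of labelled edges
obtained by labelling the edges of a clique of $G$.
Let $X$ be the set of labelled edges with $j\le\mu_e$, and let
$M=|X|=(1-O(\zeta))\lambda|G|\ge n^{0.9}$.

Define a random $k$-graph $\mc{H}$ on $X$ as follows. Independently for each clique $Q$,
with probability $w(Q)/2$ we put into $\mc{H}$ one uniformly random labelling of $Q$ within $X$.
Thus
\begin{equation}\label{spread}
\text{each labelled clique is in $\mc{H}$ with probability at most }(1+\kappa)/(2\lambda^k).
\end{equation}
Each element of $X$ has expected degree $\Delta=D/(2\lambda)=\Omega(\beta n^{q-r})$, so by the
Chernoff bound whp all degrees are $(1\pm n^{-1/3})\Delta$.
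All codegrees are at most $n^{q-r-1}=o(n^{-0.9}\Delta)$.

\subsection{The process}

Fix such an $\mc{H}$. Starting from $\mc{H}_0=\mc{H}$, choose a uniformly random edge of $\mc{H}_i$,
and delete its $k$ elements and all edges meeting them to obtain $\mc{H}_{i+1}$.
We run this for $m=\lfloor(1-\theta^{2k})M/k\rfloor$ steps, using a crude form of the analysis
of Bennett and Bohman \cite{BB}. For $0\le i\le m$ put
\[ p_i=1-ki/M\ge n^{-1/(50k)}\quad\text{and}\quad\delta_i=n^{-1/4}p_i^{-6k}=o(1).\]

We track two kinds of family $\mc{Y}$ of $j$-subsets of $X$. For each $u\in X$ we track its link
$\{E\sm\{u\}:u\in E\in\mc{H}\}$, with $j=k-1$, even after $u$ is deleted.
For each $(r-1)$-set $f$ we track the family of singletons $\{(e,j')\}\sub X$ with $f\sub e$;
here $j=1$ and $\beta n/2\le|\mc{Y}|\le\lambda n$.
In both cases each element of $X$ is in at most $n^{-0.9}|\mc{Y}|$ members of $\mc{Y}$.
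Let $\mc{Y}_i$ consist of the members with no element deleted in the first $i$ steps,
and put $Y_i=|\mc{Y}_i|/(p_i^j|\mc{Y}|)$.

\begin{lemma}\label{nibble}
whp the process lasts for $m$ steps, and for all $i\le m$ we have $Y_i=1\pm\delta_i$ for every
tracked family and $|\mc{H}_i|=(1\pm2\delta_i)p_i^k\Delta M/k$.
\end{lemma}

\nib{Proof.}
Suppose $Y_i=1\pm\delta_i$ for every family. Then each of the $p_iM$ remaining elements has degree
$(1\pm2\delta_i)p_i^{k-1}\Delta$ in $\mc{H}_i$. This gives the formula for $|\mc{H}_i|$,
and shows that the process can continue. So it suffices to consider the first time $\tau$ at which
some $Y_i=1\pm\delta_i$ fails, setting $\tau=m$ if there is none.

Fix a family $\mc{Y}$ and $i<\tau$, and write $z_i=k/(p_iM)\le n^{-0.85}$.
The codegrees are $o(\delta_ip_i^{k-1}\Delta)$, so each member of $\mc{Y}_i$ meets the next chosen edge
with probability $(1\pm5\delta_i)jz_i$.
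Also $(p_{i+1}/p_i)^j=(1-z_i)^j=1-jz_i+O(z_i^2)$ and $z_i=o(\delta_i)$. Therefore
\[ |\mb{E}'[Y_{i+1}-Y_i]|\le6jz_i\delta_i\le\big((1-z_i)^{-6k}-1\big)\delta_i
=\delta_{i+1}-\delta_i.\]
The same estimates give $\mb{E}'|Y_{i+1}-Y_i|=O(z_i)$, and $\sum_iz_i=O(\log n)$.
One step removes at most $kn^{-0.9}|\mc{Y}|$ members, and $p_m^{-k}\le n^{0.02}$,
so $|Y_{i+1}-Y_i|\le n^{-0.8}$.

Apply \eqref{freedman} to the differences $Y_{i+1}-\mb{E}'Y_{i+1}$ for $i<\tau$, with
$C=2n^{-0.8}$ and $\sigma^2=O(n^{-0.8}\log n)$. It shows that whp their sum is at most
$\delta_0=n^{-1/4}$ in absolute value. As $Y_0=1$, we get
$|Y_\tau-1|\le\delta_0+(\delta_\tau-\delta_0)=\delta_\tau$.
By a union bound, whp this holds for every family, so there is no failure. \qed

\medskip

Call the choice of $\mc{H}$ and the run of the process \emph{successful} if the degrees of
$\mc{H}$ are as above and the conclusions of Lemma \ref{nibble} hold.
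In that case let $\mc{N}$ be the set of chosen cliques, without their labels.
These are distinct by the construction of $\mc{H}$. Each has $w_0(Q)>0$, so has at most one edge in $B$.
The families of singletons show that the leave is $2\lambda p_m$-bounded, and $p_m=O(\theta^{2k})$.
This proves \textbf{Nibble}, and so by Lemma \ref{cover} there is a design in $G$.
In particular, the proof of Theorem \ref{tri} is complete.

\section{The number of designs}\label{sec:count}

A design in $G$ has $b=\lambda|G|/k$ cliques. As in \cite{K2}, we count \emph{labelled designs},
in which the $\lambda$ cliques on each edge give it different labels.
Their number $D^*$ is $\lambda!^{|G|}$ times the number of designs.
Writing $T=\lambda^{k-1}Db$, we must show that
\[ D^*=\big((1+O(\eta/\beta)+o(1))\,\ee^{1-k}T/b\big)^b.\]
Both bounds come from estimating the probability that a random greedy process has a given output.
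The upper bound recasts the entropy argument of Linial and Luria \cite{LL}.

\medskip

\nib{Proof of Theorem \ref{main}.}
For the lower bound, consider a sequence of $m$ labelled cliques that can result from a successful run.
By Lemma \ref{cover}, it is an initial segment of an ordering of a labelled design.
So there are at most $b!D^*$ such sequences.
By \eqref{spread} and Lemma \ref{nibble}, the probability of a successful run with a given output is at most
\[ \prod_{i<m}\frac{1+\kappa}{2\lambda^k}\cdot\frac{k}{(1-2\delta_i)p_i^k\Delta M}
=\prod_{i<m}\frac{1+\kappa+o(1)}{p_i^kT}
=\Big(\frac{(1+\kappa+o(1))\,\ee^k}{T}\Big)^b.\]
Here we used $m=(1-O(\zeta))b$, $\log T=O(\log n)$ and $\sum_{i<m}\log p_i=-(1+o(1))b$.
These probabilities sum to $1-o(1)$, and $b!=((1+o(1))b/\ee)^b$, so the lower bound follows.

For the upper bound, let $\mc{H}^*$ be the $k$-graph of all labelled cliques,
so $|\mc{H}^*|\le(1+\eta)T$. Run the random greedy process on $\mc{H}^*$ until no edge remains.
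Fix a labelled design $\mc{D}$, which is a perfect matching of $\mc{H}^*$.
The process outputs a given ordering of $\mc{D}$ with probability $\prod_{j=1}^b1/h_j$,
where $h_j$ counts the edges of $\mc{H}^*$ within the union of the last $j$ members of $\mc{D}$.

Now order $\mc{D}$ uniformly at random. Only $O(bn^{q-r-1})$ edges of $\mc{H}^*$ meet some member
of $\mc{D}$ in two or more elements. This is at most $y^kT$ for some $y=o(1)$.
Any other edge meets $k$ different members, so is counted by $h_j$ with probability at most $(j/b)^k$.
Hence $\mb{E}h_j\le(1+\eta)T(j/b+y)^k$. By Jensen's inequality, used twice,
the process outputs $\mc{D}$ in some order with probability
\[ b!\;\mb{E}\prod_j\frac1{h_j}\ge b!\exp\Big(-\sum_j\mb{E}\log h_j\Big)
\ge b!\prod_j\frac1{\mb{E}h_j}
\ge\Big(\frac{(1-o(1))\,\ee^{k-1}b}{(1+\eta)T}\Big)^b,\]
since $\sum_j\log(j/b+y)=-(1+o(1))b$. These probabilities sum to at most $1$ over all $\mc{D}$,
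which gives the upper bound. \qed

\section{Concluding remarks}

Theorem \ref{main} also contains the decomposition theorem for typical hypergraphs that is
quoted in \cite[Theorem 6.2]{K2}. Let $h$ be the largest number of edges in our three patterns.
Suppose that, for $j\le h$, any $j$ sets of size $r-1$ have $(1\pm c)p^jn$ common neighbours in $G$,
where $p\ge n^{-a/(2h)}$ and $c/p^h$ is small enough.
Counting extensions one vertex at a time gives $\beta=\Omega(p^h)$ and $\eta=O(c+p^{-h}/n)$,
as required.

Our absorber is less efficient than that of \cite{DP}, since we lose polylogarithmic factors
where they lose only constants. We have also made no attempt to bound $n_0$, as is done in \cite{K3}.
Like \cite{K2}, we determine the number of designs only up to a factor $\ee^{o(n^r)}$,
and the method gives no asymptotic formula.

\end{document}
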